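\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Optimal Alon--Milman type theorems for finite dimensional normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given an $n$-dimensional normed space whose Euclidean subspaces have dimension at most $k$, we ask how close to $\ell_\infty^m$ one of its subspaces has to be. We find the answer, up to logarithmic factors, for all $k\gtrsim\log n$ and all $m$ up to a fixed proportion of $n$.

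For a fixed distortion $D>1$ we obtain the exact asymptotics of $\log m$. In particular, the optimal dimension in the Alon--Milman theorem is $\exp\bigl((1+o(1))\sqrt{2\log D\log n}\bigr)$.
\end{abstract}

\section{Introduction}
Euclidean balls and cubes are the two basic shapes one looks for among the sections of a symmetric convex body. By Milman's version of Dvoretzky's theorem \cite{Mil,MS}, an $n$-dimensional normed space has an almost Euclidean subspace of dimension proportional to $\log n$, and $\ell_\infty^n$ has none of larger order. Alon and Milman \cite{AM} showed that cubes are always present when the Euclidean subspaces are this small. Below, all spaces are real and $d$ is the Banach--Mazur distance.

\begin{Theorem}[\cite{AM}]\label{thm:AM}
For $D>1$, let $r_D(n)$ be the largest $r$ such that every $n$-dimensional normed space has a subspace $E$ with $d(E,\ell_2^r)\le D$ or $d(E,\ell_\infty^r)\le D$. Then $r_D(n)\ge\exp(c(D)\sqrt{\log n})$ for all large $n$, where $c(D)>0$.
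\end{Theorem}

The spaces $\ell_p^n$ show that the order $\sqrt{\log n}$ is correct. Since the constant is in the exponent, this determines $r_D(n)$ only up to a power. To our knowledge the optimal constant has not been known, and neither has the answer to the underlying question: if the Euclidean subspaces are small, how large and how accurate are the cubes?

\begin{Definition}
For a finite dimensional normed space $X$, set
$$
k(X)=\max\{k: d(E,\ell_2^k)\le2\ \text{for some}\ E\subset X\},\qquad
d_m(X)=\min_{E\subset X,\ \dim E=m}d(E,\ell_\infty^m).
$$
Let $\Delta(n,k,m)$ be the supremum of $d_m(X)$ over all $n$-dimensional spaces with $k(X)\le k$.
\end{Definition}

The known approach has two steps. The first produces a cube of dimension about $\sqrt n$ with distortion of order $\sqrt k$. It originates in \cite{AM}, and was simplified and refined by Talagrand \cite{Tal}, Rudelson \cite{Rud} and Vershynin \cite{Ver}. The second is the blocking argument of James \cite{Jam}, which lowers the distortion by passing to subspaces of that cube. The dimension $\sqrt n$ in the first step cannot be raised to a higher power of $n$ when $k=n^{o(1)}$, by an example of Figiel and Johnson \cite{FJ}. Thus half of $\log n$ is lost before the blocking begins. We show that most of this loss can be avoided, and identify the part that cannot. Put
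$$
\Phi(n,k,m)=\inf_{l\ge1}\ \max\Bigl\{k,\ \frac{(k+m)m^l}{n}\Bigr\}^{1/(2l)},
$$
with the infimum taken over integers.

\vskip0.4cm
\noindent{\bf Theorem A.}
There are absolute constants $c_1,c_2,c_3,c_4>0$ such that if $c_1\log n\le k\le n$ and $2\le m\le c_2n$, then
$$
c_3\frac{\Phi(n,k,m)}{\log^{3/2}n}\le\Delta(n,k,m)\le c_4\Phi(n,k,m)\log n.
$$
\vskip0.3cm

The term $l=1$ is of order $\max\{\sqrt k,m/\sqrt n\}$ and corresponds to the first step above. The other terms form a staircase. If $k=n^{o(1)}$ and $m=n^\mu$ for a fixed $\mu\in(\frac1{l+2},\frac1{l+1})$, the optimal distortion is $k^{1/(2l)}$, up to logarithmic factors. Hence this distortion is available up to dimension $n^{1/(l+1)}$, whereas blocking inside a cube of dimension $\sqrt n$ reaches only $n^{1/(2l)}$.

The logarithmic factors in Theorem A matter when the distortion is bounded. The next result covers that case.

\vskip0.4cm
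\noindent{\bf Theorem B.}
Fix $D>1$ and let $m_D(n,k)$ be the largest $m$ with $\Delta(n,k,m)\le D$. If $n\to\infty$, $k/\log n\to\infty$ and $\log k=o(\log n)$, then
$$
\log m_D(n,k)=(2+o(1))\frac{\log D\,\log n}{\log(k/\log n)}.
$$

\begin{Corollary}\label{cor:AM}
For every fixed $D>1$, $\ \log r_D(n)=(1+o(1))\sqrt{2\log D\log n}$.
\end{Corollary}

Even with the efficient blocking of Lemma \ref{lem:James} below, the two-step approach gives only the constant $1$ in place of $2$ in both statements.

Our proof looks for the cube among random sums of $t$ vectors of a Dvoretzky--Rogers basis. The scale $t$ is chosen so that the average norm grows little between $t$ and $mt$. Choosing a scale of slow growth is an idea familiar from the work of Maurey and Pisier \cite{MP}, and we pass from random to arbitrary signs as in \cite{Tal}. The sums themselves need not satisfy a lower $\ell_\infty$ estimate. We correct them by orthogonal projections, and control the correction by a dyadic decomposition. The matching examples are Kashin subspaces of a symmetric space whose norm jumps at the scales $m,m^2,\dots$.

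The stronger assumption that $X$ is a subspace of $\ell_\infty^N$ leads to a different problem, known as Pisier's dichotomy; see \cite{Dich}. We do not address it here.

\vskip0.4cm
It remains to fix notation. The letters $c,C,c_1,\dots$ stand for positive constants that may differ between occurrences, and they are absolute unless a dependence is displayed. By $A\lesssim B$ we mean $A\le CB$. The Euclidean norm is $|\cdot|$, and $x_I$ is the restriction of $x$ to the coordinates in $I$. The $\eps_j$ are independent random signs, and $G=(g_j)$ is a standard gaussian vector.

\section{Remarks on Euclidean subspaces}
The results in this section are classical, and may be found in \cite{MS,Pis}.

\begin{Theorem}[Milman]\label{thm:Mil}
Let $\|\cdot\|\le|\cdot|$ be a norm on $\R^n$ and let $D>1$. Then $(\R^n,\|\cdot\|)$ has a subspace of dimension at least $c(D)(\E\|G\|)^2$ whose distance from a Euclidean space is at most $D$.
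\end{Theorem}

In particular, replacing the constant $2$ in the definition of $k(X)$ by any $D>1$ changes $k(X)$ by at most a factor depending on $D$.

\begin{Lemma}[Dvoretzky--Rogers]\label{lem:DR}
Every $n$-dimensional normed space is isometric to a space $(\R^n,\|\cdot\|)$ in which $\|\cdot\|\le|\cdot|$ and $\|e_j\|\ge1/4$ for $j\le n/2$.
\end{Lemma}

The next two facts will be used in the examples.

\begin{Lemma}\label{lem:few}
Let $X$ be a linear subspace of $\R^N$, with a norm satisfying $\|x\|_\infty\le\|x\|\le B\|x\|_\infty$. Then $k(X)\lesssim B^2\log(2N)$.
\end{Lemma}
\proof
Let $T:\R^k\to X$ satisfy $|a|\le\|Ta\|\le2|a|$. Each coordinate of $TG$ is gaussian with variance at most $4$, so $\sqrt k\lesssim\E\|TG\|\le B\,\E\|TG\|_\infty\lesssim B\sqrt{\log(2N)}$.
\endproof

\begin{Theorem}[Kashin \cite{Kas}]\label{thm:Kashin}
There is an $n$-dimensional subspace of $\R^{2n}$ on which $\|x\|_1\ge c\sqrt n\,|x|$.
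\end{Theorem}

\section{Some facts on random sums}\label{sec:sums}
The first lemma is the symmetrization argument of Gin\'e and Zinn \cite{GZ}.

\begin{Lemma}\label{lem:signs}
Let $\|\cdot\|\le|\cdot|$ be a seminorm on $\R^n$. Let $Y_1,\dots,Y_M$ be independent symmetric random vectors with $\E\inr{u,Y_j}^2\le\sigma^2|u|^2$ for every $u$. Then
$$
\E\max_{\|a\|_\infty\le1}\Bigl\|\sum_{j=1}^Ma_jY_j\Bigr\|\le M\sigma+2\,\E\Bigl\|\sum_{j=1}^MY_j\Bigr\|.
$$
\end{Lemma}
\proof
Write $\|x\|=\sup_{f\in T}\inr{f,x}$, where $T$ is a symmetric subset of the Euclidean unit ball. The maximum on the left equals $\sup_{f\in T}\sum_j|\inr{f,Y_j}|$, and $\E|\inr{f,Y_j}|\le\sigma$. By symmetrization and contraction \cite{LT}, its expectation is at most
$$
M\sigma+2\,\E\sup_{f\in T}\sum_j\eps_j|\inr{f,Y_j}|\le M\sigma+2\,\E\sup_{f\in T}\sum_j\eps_j\inr{f,Y_j}.
$$
The signs may be dropped because the $Y_j$ are symmetric.
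\endproof

From here to the end of Section \ref{sec:upper}, $X=(\R^n,\|\cdot\|)$ is in the position of Lemma \ref{lem:DR}, $n\ge2$ and $k(X)\le k$. By Theorem \ref{thm:Mil},
\begin{equation}\label{eq:ell}
\E\|G\|\lesssim\sqrt k.
\end{equation}
Let $N=\lfloor n/2\rfloor\ge n/3$, let $J_1,J_2,\dots$ be independent and uniform in $\{1,\dots,N\}$, and set
$$
S_t=\sum_{s=1}^t\eps_se_{J_s},\qquad\phi(t)=\E\|S_t\|.
$$
The function $\phi$ is non-decreasing and subadditive, and $1/4\le\phi(t)\le\sqrt t$. Moreover,
\begin{equation}\label{eq:cov}
\E\inr{u,S_t}^2\le\frac{3t}n|u|^2\qquad\text{for every }u\in\R^n.
\end{equation}

The gain of $\sqrt{\log n}$ in the last part of the next lemma comes from the large coordinates of a gaussian vector, as in Schechtman \cite{Sch}.

\begin{Lemma}\label{lem:phi}
The following hold.
\begin{description}
\item{1.} There is an absolute constant $p>0$ such that $\Pr(\|S_t\|\ge\phi(t)/2)\ge p$ for every $t$.
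\item{2.} For every $t$, $\phi(t)\lesssim\sqrt{k(t/n+\log n)}$.
\item{3.} If $0<\gamma<1$, $n\ge n_0(\gamma)$ and $t\le n^{1-\gamma}$, then $\phi(t)\le C(\gamma)\sqrt{k/\log n}$.
\end{description}
\end{Lemma}
\proof
The summands of $S_t$ have norm at most $1$. The Hoffmann-J{\o}rgensen inequality \cite[Chapter 6]{LT} gives $(\E\|S_t\|^2)^{1/2}\lesssim\phi(t)+1\lesssim\phi(t)$, and the first part follows from the Paley--Zygmund inequality.

Let $\nu_j$ be the number of $s\le t$ with $J_s=j$, and put $\nu=\max_j\nu_j$. Then $\E\nu\le\log(N\E e^{\nu_1})\le\log N+2t/N$. Conditionally on $(J_s)$, replacing signs by gaussians and using the contraction principle,
$$
\E_\eps\|S_t\|\lesssim\E_g\Bigl\|\sum_{j\le N}\sqrt{\nu_j}\,g_je_j\Bigr\|\le\sqrt\nu\,\E\|G\|.
$$
Together with \eqref{eq:ell}, this proves the second part.

For the third, let $\psi(r)=\E\|\sum_{j\in A}\eps_je_j\|$, where $A$ is a uniformly distributed $r$-element subset of $\{1,\dots,N\}$. This is a non-decreasing function of $r$. Given the decreasing rearrangement of $(\nu_j)$, the set $\{j:\nu_j>0\}$ is uniformly distributed among the sets of its size, and that size is at most $t$. By the contraction principle, $\phi(t)\le\psi(t)\E\nu$. For large $n$ we have $\Pr(\nu\ge r)\le N(t/N)^r\le n^{1-\gamma r/2}$, and so $\E\nu\le C(\gamma)$.

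Let $g_t^*$ be the $t$-th largest of $|g_1|,\dots,|g_N|$. The positions of the $t$ largest values are uniformly distributed and independent of the ordered values. Another contraction gives $\E\|G\|\ge\psi(t)\E g_t^*$. The number of $j\le N$ with $|g_j|\ge\sqrt{\gamma\log n}$ is binomial with mean $n^{1-\gamma/2-o(1)}$, and therefore $\E g_t^*\ge\frac12\sqrt{\gamma\log n}$ for large $n$. Now apply \eqref{eq:ell}.
\endproof

\section{An optimal Alon--Milman type theorem}

\subsection{The upper estimate}\label{sec:upper}
The main step is to construct a cube at a given scale $t$.

\begin{Theorem}\label{thm:blocks}
There is an absolute constant $c_0>0$ such that if $t\ge1$ and $m\ge2$ are integers with $mt\le c_0n\phi(t)^2$, then
$$
d_m(X)\lesssim\frac{\phi(mt)+m\sqrt{t/n}\,\log m}{\phi(t)}.
$$
\end{Theorem}
\proof
Let $p$ be as in Lemma \ref{lem:phi}, let $M$ be the smallest power of $2$ that is at least $4m/p$, and set $\sigma^2=3t/n$. If $c_0$ is small enough, then
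\begin{equation}\label{eq:small}
M\sigma^2\le p\,\phi(t)^2/32.
\end{equation}
Let $Y_1,\dots,Y_M$ be independent copies of $S_t$. Choose $f_j$ in the dual unit ball, as a function of $Y_j$ alone, with $\inr{f_j,Y_j}=\|Y_j\|$. Note that $|f_j|\le1$. For $I\subset\{1,\dots,M\}$, let $Q_I$ be the orthogonal projection onto ${\rm span}\{f_i:i\notin I\}$, and put
$$
y_j=Y_j-Q_{\{j\}}Y_j.
$$
Then
\begin{equation}\label{eq:biorth}
\inr{f_i,y_j}=0\quad(i\ne j),\qquad\inr{f_j,y_j}\ge\|Y_j\|-|Q_{\{j\}}Y_j|.
\end{equation}

The projection $Q_{\{j\}}$ is independent of $Y_j$ and has rank less than $M$, so $\E|Q_{\{j\}}Y_j|^2\le M\sigma^2$ by \eqref{eq:cov}. By \eqref{eq:small}, the probability that $|Q_{\{j\}}Y_j|>\phi(t)/4$ is at most $p/2$. Call $j$ good if $\inr{f_j,y_j}\ge\phi(t)/4$. Each $j$ is good with probability at least $p/2$. Hence, with probability at least $p/4$, there are at least $pM/4\ge m$ good indices.

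Next we estimate $U=\max_{\|a\|_\infty\le1}\|\sum_{j\le M}a_jy_j\|$. For a proper dyadic interval $I\subset\{1,\dots,M\}$ with parent $\widehat I$, set $\Pi_I=Q_I-Q_{\widehat I}$. This is an orthogonal projection of rank at most $|I|$, and it is independent of $(Y_j)_{j\in I}$. Since $Q_{\{1,\dots,M\}}=0$, we have $Q_{\{j\}}=\sum_{I\ni j}\Pi_I$. Consequently,
$$
\sum_ja_jy_j=\sum_ja_jY_j-\sum_I\Pi_I\sum_{j\in I}a_jY_j.
$$
Condition on $(Y_i)_{i\notin I}$ and apply Lemma \ref{lem:signs} to the seminorm $|\Pi_I\cdot|$. As $\E|\Pi_I\sum_{j\in I}Y_j|^2\le|I|^2\sigma^2$, we obtain
$$
\E\max_{\|a\|_\infty\le1}\Bigl|\Pi_I\sum_{j\in I}a_jY_j\Bigr|\le3|I|\sigma.
$$
The lengths of the proper dyadic intervals add up to $M\log_2M$. Using $\|\cdot\|\le|\cdot|$, and applying Lemma \ref{lem:signs} also to the norm of $X$,
$$
\E U\le2\phi(Mt)+M\sigma+3M\sigma\log_2M\lesssim\phi(mt)+m\sqrt{t/n}\,\log m,
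$$
where the last step uses subadditivity.

By Markov's inequality there is a realization with $U\le(8/p)\E U$ and a set $A$ of $m$ good indices. By \eqref{eq:biorth}, for all scalars $a_j$,
$$
\frac{\phi(t)}4\max_{j\in A}|a_j|\le\Bigl\|\sum_{j\in A}a_jy_j\Bigr\|\le U\max_{j\in A}|a_j|.
$$
\endproof

\noindent{\bf Proof of the upper estimate in Theorem A.}
Fix $l\ge1$ and set $\Lambda=\max\{k,(k+m)m^l/n\}^{1/(2l)}$. We have to show that $d_m(X)\lesssim\Lambda\log n$. We may assume that $c_0\le1$, and we take $c_2=c_0/16$.

Suppose first that $\Lambda^2>c_2m$. Since $m\le c_2n$, Theorem \ref{thm:blocks} applies with $t=1$, and gives $d_m(X)\lesssim\sqrt m\log m\lesssim\Lambda\log n$.

Now let $\Lambda^2\le c_2m$, and put $\Lambda_1=C\Lambda\sqrt{\log n}$. If $C$ is large enough, then $\Lambda_1\ge\Lambda$, and the second part of Lemma \ref{lem:phi} gives $\phi(m^l)\le\Lambda_1^l\phi(1)$. Let $i\in\{0,\dots,l-1\}$ be the smallest integer with $\phi(m^{i+1})\le\Lambda_1^{i+1}\phi(1)$, and set $t=m^i$. By minimality, $\phi(t)\ge\Lambda_1^i\phi(1)$. Thus
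$$
\phi(mt)\le\Lambda_1\phi(t)\qquad\text{and}\qquad\phi(t)\ge\Lambda^i/4.
$$
Since $m^{l+1}/n\le\Lambda^{2l}$ and $m\ge\Lambda^2$,
$$
\frac{m^2t}n=\frac{m^{i+2}}n\le\Lambda^{2i+2}\le16\Lambda^2\phi(t)^2.
$$
Dividing by $m$ shows that $mt\le c_0n\phi(t)^2$. Therefore Theorem \ref{thm:blocks} applies, and
$$
d_m(X)\lesssim\Lambda_1+\Lambda\log m\lesssim\Lambda\log n.
$$
\endproof

For Theorem B we need a version with no logarithmic loss.

\begin{Corollary}\label{cor:poly}
Fix $l\ge1$. If $n\ge n_0(l)$ and $M=\lfloor n^{1/(l+2)}\rfloor$, then
$$
d_M(X)\le C(l)\Bigl(\frac k{\log n}\Bigr)^{1/(2l)}.
$$
\end{Corollary}
\proof
For some $t\in\{1,M,\dots,M^{l-1}\}$ we have $1\le\phi(Mt)/\phi(t)\le(4\phi(M^l))^{1/l}$. By the third part of Lemma \ref{lem:phi} with $\gamma=2/(l+2)$, this is at most $C(l)(k/\log n)^{1/(2l)}$. Also, $M^2t/n\le1/M$. Hence, for large $n$, Theorem \ref{thm:blocks} applies with $m=M$, and the second term in its estimate is at most $1$.
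\endproof

\subsection{The lower estimate}
The norm below gains a factor $\Lambda$ at each of the scales $m,m^2,\dots,m^L$. This excludes accurate cubes built at any scale but the last. The last scale is dealt with by passing to a Kashin subspace, in the spirit of \cite{FJ}.

\vskip0.3cm
\noindent{\bf Proof of the lower estimate in Theorem A.}
Write $\Phi=\Phi(n,k,m)$. Letting $l\to\infty$ shows that $\Phi\le\sqrt m$. Put $K=C\log n\ge2$ for a large constant $C$, and $\Lambda=\Phi/\sqrt K$. Let $L\ge0$ be the smallest integer with
\begin{equation}\label{eq:L}
\Lambda^{2L+2}\le m^{L+2}/n.
\end{equation}
Since $\Lambda^2\le m/2$, such an integer exists and $L+1\lesssim\log n$. Let $X\subset\R^{2n}$ be the subspace of Theorem \ref{thm:Kashin}, with the norm
$$
\|x\|=\max_{0\le i\le L}\ \Lambda^im^{-i/2}\max_{|I|\le m^i}|x_I|.
$$

We first check that $k(X)\le k$. We have $\|x\|_\infty\le\|x\|\le B\|x\|_\infty$, where
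$$
B^2=\max_{0\le i\le L}\Lambda^{2i}\min\{1,2n/m^i\}.
$$
If $1\le i\le L$, the minimality of $L$ gives $m^{i+1}/n<\Lambda^{2i}$. By the definition of $\Phi$,
$$
K\Lambda^{2i}\le\Phi^{2i}\le k+\frac{km^i}n+\frac{m^{i+1}}n\le k\Bigl(1+\frac{m^i}n\Bigr)+\Lambda^{2i}.
$$
As $(1+u)\min\{1,2/u\}\le3$ for $u>0$, it follows that $B^2\le\max\{1,3k/(K-1)\}$. By Lemma \ref{lem:few}, $k(X)\le k$ if $C$ and $c_1$ are large enough.

Now suppose that $v_1,\dots,v_m\in X$ satisfy
$$
\max_j|a_j|\le\Bigl\|\sum_ja_jv_j\Bigr\|\le D\max_j|a_j|
$$
for all scalars $a_j$. Each $v_j$ has norm at least $1$. Hence there are $i\le L$ and a set $A$ of at least $m/(L+1)$ indices such that, for each $j\in A$, some set $I_j$ of at most $m^i$ coordinates satisfies
$$
|(v_j)_{I_j}|^2\ge m^i\Lambda^{-2i}.
$$
If $i<L$, put $I=\bigcup_{j\in A}I_j$. Then $|I|\le m^{i+1}$, and
$$
D^2\ge\frac{\Lambda^{2i+2}}{m^{i+1}}\,\E\Bigl|\sum_{j\in A}\eps_j(v_j)_I\Bigr|^2\ge\frac{\Lambda^2|A|}m\ge\frac{\Lambda^2}{L+1}.
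$$
If $i=L$, then $\|v_j\|_1\ge c\sqrt n\,m^{L/2}\Lambda^{-L}$ for $j\in A$. Using $\|\cdot\|\ge\|\cdot\|_\infty$ and \eqref{eq:L},
$$
D\ge\max_{s\le2n}\sum_{j\in A}|v_j(s)|\ge\frac1{2n}\sum_{j\in A}\|v_j\|_1\ge\frac{c\,\Lambda^{-L}}{2(L+1)}\sqrt{\frac{m^{L+2}}n}\ge\frac{c\,\Lambda}{2(L+1)}.
$$
In both cases $D\gtrsim\Lambda/\log n\gtrsim\Phi/\log^{3/2}n$.
\endproof

\subsection{Subspaces of a fixed distortion}

\subsubsection*{Blocking}
In the usual form of James' argument \cite{Jam}, the lower $\ell_\infty$ estimate is derived from the upper one by the triangle inequality. That would change the constant in Theorem B, so we select almost biorthogonal blocks instead.

\begin{Lemma}\label{lem:James}
Let $D>1$ and $0<\eta<1$, and let $s\ge1$, $m\ge2$ and $M\ge(5/\eta)(2Dm)^s$ be integers. If $d_M(X)\le D^s$, then $d_m(X)\le D/(1-\eta)$.
\end{Lemma}
\proof
Put $H=\lceil4mD^s/\eta\rceil$, so that $M\ge2H(2m)^{s-1}$. For $0\le r\le s-1$, an $r$-family is a family $V$ of at least $2H(2m)^{s-1-r}$ vectors of norm $D^r$ such that
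\begin{equation}\label{eq:weak}
\sum_{v\in V}|f(v)|\le D^s\qquad\text{for every }f\text{ in the dual unit ball}.
\end{equation}
Normalizing the basis of the given copy of $\ell_\infty^M$ yields a $0$-family.

Let $V$ be an $r$-family, and choose a norming functional $f_v$ for each $v\in V$. Call an $m$-element subfamily $W$ separated if $\sum_{w\in W\setminus\{v\}}|f_v(w)|\le\eta$ for every $v\in W$. Any $H$ members of $V$ include a separated subfamily. Indeed, choose $2m$ of them at random. Given that $v$ is chosen, the expected sum of $|f_v(w)|$ over the other chosen vectors is at most $2mD^s/H\le\eta/2$. So, on average, at least $m$ of the chosen vectors have a sum not exceeding $\eta$.

A separated subfamily satisfies $\|\sum_{v\in W}a_vv\|\ge(1-\eta)D^r\max|a_v|$. If all its signed sums have norm at most $D^{r+1}$, the lemma follows. By \eqref{eq:weak}, this is always the case when $r=s-1$.

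Suppose instead that every separated subfamily has a signed sum of norm larger than $D^{r+1}$. Remove disjoint separated subfamilies until fewer than $H$ vectors remain. This produces at least $(|V|-H)/m\ge|V|/(2m)$ subfamilies. Take such a signed sum from each, and scale it down to norm $D^{r+1}$. These vectors still satisfy \eqref{eq:weak}, so they form an $(r+1)$-family, and we continue with it.
\endproof

\subsubsection*{The optimal constant}
\noindent{\bf Proof of Theorem B.}
Put $q=\log(k/\log n)$, so that $q\to\infty$ and $q=o(\log n)$. Fix $l\ge1$ and $1<D_1<D$, and set $\eta=1-D_1/D$. With $M$ and $C(l)$ as in Corollary \ref{cor:poly}, let
$$
s=\Bigl\lceil\frac{q/(2l)+\log C(l)}{\log D_1}\Bigr\rceil,\qquad m=\Bigl\lfloor\frac{(\eta M/5)^{1/s}}{2D_1}\Bigr\rfloor.
$$
Since $s=o(\log M)$,
$$
\log m=(1+o(1))\frac{\log M}s=(1+o(1))\frac l{l+2}\cdot\frac{2\log D_1\log n}q.
$$
For large $n$, every $n$-dimensional $X$ with $k(X)\le k$ satisfies $d_M(X)\le D_1^s$, and hence $d_m(X)\le D$ by Lemma \ref{lem:James}. As $l$ can be arbitrarily large and $D_1$ arbitrarily close to $D$, this proves the lower bound on $m_D(n,k)$.

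For the upper bound, take $X=\ell_\alpha^n$, where $n^{2/\alpha}=k/(C\log n)$. For large $n$ we have $2\le\alpha<\infty$, and Lemma \ref{lem:few} gives $k(X)\le k$ if $C$ is large enough. If $v_1,\dots,v_m\in X$ have norm at least $1$ and all their signed sums have norm at most $D$, then
$$
D^\alpha\ge\E\Bigl\|\sum_j\eps_jv_j\Bigr\|_\alpha^\alpha\ge\sum_{i=1}^n\Bigl(\sum_jv_j(i)^2\Bigr)^{\alpha/2}\ge\sum_j\|v_j\|_\alpha^\alpha\ge m.
$$
Thus $\log m_D(n,k)\le\alpha\log D=2\log D\log n/(q-\log C)$.
\endproof

\noindent{\bf Proof of Corollary \ref{cor:AM}.}
Let $\rho=\sqrt{2\log D\log n}$ and $k=\lceil e^\rho\rceil$. By Theorem B, $\log m_D(n,k)=(1+o(1))\rho$.

If $k(X)\le k$, then $X$ has a subspace at distance at most $D$ from a cube of dimension $m_D(n,k)$. If $k(X)>k$, then by Theorem \ref{thm:Mil} it has a subspace of dimension at least $c(D)k$ at distance at most $D$ from a Euclidean space. Hence $\log r_D(n)\ge(1-o(1))\rho$.

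Conversely, some $n$-dimensional $X$ with $k(X)\le k$ has $d_m(X)>D$ for every $m>m_D(n,k)$. By Theorem \ref{thm:Mil}, its subspaces at distance at most $D$ from a Euclidean space have dimension at most $C(D)k$. Hence $\log r_D(n)\le(1+o(1))\rho$.
\endproof

We do not know the exact powers of $\log n$ that belong in Theorem A.

\end{document}
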